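\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}

\title{Non-reduced schemes with constant Behrend function}
\author{Claude}
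\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ricolfi proved that a complex scheme whose Behrend function is constantly $1$ or constantly $-1$ is generically reduced. We show that such a scheme is reduced wherever its support is smooth, but that it need not be reduced elsewhere. Reducedness fails even for critical loci of cubic polynomials whose support is an irreducible normal variety with rational singularities, and the order of nilpotency in these examples is unbounded.
\end{abstract}

\maketitle

\smallskip
\noindent \textbf{Keywords.} Behrend function, local Euler obstruction, critical loci, embedded components, multilinear forms

\section{Introduction}

Behrend \cite{Beh} attached to every scheme $X$ of finite type over $\C$ a constructible function $\nu_X \colon X \to \Z$, in order to write Donaldson--Thomas invariants as weighted Euler characteristics. It is the local Euler obstruction of a cycle determined by the normal cone of $X$. At a smooth point of dimension $d$ its value is $(-1)^d$, and in general it depends on the scheme structure. We say that $\nu_X$ is a \emph{constant sign} if it equals $1$ everywhere or $-1$ everywhere.

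This condition does not imply smoothness, as the three coordinate axes in $\A^3$ show \cite[Ex.~2.5]{Ric}. Ricolfi \cite{Ric} proposed regarding it as a regularity property, and proved that it makes every irreducible component generically reduced. Such a connection had been stated earlier by Morrison \cite{Mor}. This leaves the question of whether a scheme whose Behrend function is a constant sign has to be reduced, at least when it is a critical locus. As far as we know, neither form of the question has been answered. We answer both in the negative, and we prove that nilpotents can only occur along the singular locus of $X_\red$.

The interest in the condition comes from the Hilbert scheme of $n$ points in $\A^3$. This is a critical locus, and its reducedness is the first problem in Jelisiejew's list \cite{Jel}. Behrend and Fantechi \cite{BF} showed that at a monomial ideal both the Behrend function and the parity of the dimension of the tangent space are given by $(-1)^n$. Both were conjectured to be constant on the whole Hilbert scheme. The two conjectures fail for large $n$, see \cite{JKS} and the discussion in \cite{Ric}. Our critical loci satisfy the analogues of both conjectures. Thus the two properties together do not give a criterion for reducedness. We make no claim about the Hilbert scheme itself.

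Several recent papers develop ways of computing $\nu_X$. Graffeo and Ricolfi \cite{GR} compute it for many fat points from their blowups. Jelisiejew, Kool and Schmiermann \cite{JKS} use torus actions, and Jiang \cite{Jiang} uses torus actions together with the local monodromy. We will use both blowups and monodromy.

In Section 2 we define the Behrend function and state the results about it that we need.

In Section 3 we strengthen Ricolfi's theorem. If $\nu_X$ is a constant sign, then $X$ is smooth at every smooth point of $X_\red$.

In Section 4 we put an embedded point at the vertex of a cone, chosen so that it cancels the jump in the local Euler obstruction. This gives non-reduced examples in every positive dimension.

In Section 5 we find non-reduced critical loci whose Behrend function is a constant sign, in every dimension $\geq 3$. They come from multilinear forms.

In Section 6 we prove our main result, Theorem \ref{main}. It gives such critical loci whose support is normal and has rational singularities.

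\section{The Behrend function}

All schemes are of finite type over $\C$. For a variety $Z$ we write $\Eu_Z$ for its local Euler obstruction, which is $1$ at the smooth points of $Z$. By \cite[Lemma 2]{Mac}, the map $\sum n_i[Z_i] \mapsto \sum n_i \Eu_{Z_i}$ is an isomorphism from cycles on a scheme to constructible functions on it. We denote it by $\Eu$. For $Z$ reduced and of pure dimension we put $\Eu_Z=\Eu([Z])$.

Let $X$ be a closed subscheme of a smooth variety $M$, with normal cone $\pi \colon C \to X$. Following \cite[Section 1]{Beh} we set
\begin{equation} \label{cycle}
\cc_X = \sum_{D} (-1)^{\dim \pi(D)} \mult_D(C)\, [\pi(D)], \qquad \nu_X = \Eu(\cc_X),
\end{equation}
where $D$ runs over the irreducible components of $C$. The result is independent of $M$ and commutes with restriction to open subsets. Also $\nu_{X \times \A^1}(p,t) = -\nu_X(p)$.

\begin{remark} \label{blowup}
The cone $C$ has pure dimension $\dim M$. So if $X \neq M$, no component of $C$ lies in the zero section. The components of $C$ then correspond to those of the exceptional divisor of $\Bl_X M$, with the same multiplicities and the same images in $X$.
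\end{remark}

\begin{theorem} \cite{Ric} \label{ricolfi}
If $\nu_X$ is a constant sign, then $X$ is reduced at the generic point of each of its irreducible components.
\end{theorem}

For a non-constant polynomial $f$ on $\A^N$, the critical locus $\Crit(f)$ is the scheme defined by the partial derivatives of $f$. For a point $p$ with $f(p)=0$, let $B$ be a small ball centered at $p$. For sufficiently small $\eta>0$ the restriction of $f$ to $B \cap \{|f|=\eta\}$ is a fibration over a circle. Its fibre $F_p = B \cap f^{-1}(\eta)$ is the Milnor fibre. We need two facts about it, neither of which requires the critical point to be isolated.

\begin{proposition} \cite[Section 1.2]{Beh}, \cite{PP} \label{milnor}
If $X=\Crit(f)$ and $p \in X$ satisfies $f(p)=0$, then
\[ \nu_X(p) = (-1)^N \bigl(1-\chi(F_p)\bigr). \]
\end{proposition}

\begin{theorem} \cite{AC} \label{acampo}
If $f(p)=0$ and $df(p)=0$, then the monodromy of $F_p$ has Lefschetz number $0$.
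\end{theorem}

\section{Smooth points of the support}

Theorem \ref{ricolfi} says nothing about embedded components. We first show that they are confined to the singular locus of the support.

\begin{theorem} \label{smooth}
Let $p \in X$, and assume that $\nu_X$ is a constant sign in a neighbourhood of $p$. If $X_\red$ is smooth at $p$, then $X$ is smooth at $p$.
\end{theorem}

\begin{proof}
After shrinking $X$ we may assume that $\nu_X$ has the constant value $\sigma = \pm 1$, that $Y=X_\red$ is smooth and irreducible, and that $X$ is a proper closed subscheme of a smooth affine variety $M$. Let $I \subseteq P$ be the ideals of $X$ and $Y$. By Theorem \ref{ricolfi} they generate the same ideal in the local ring $\OO_{M,Y}$.

Since $\Eu(\sigma[Y]) = \nu_X$ and $\Eu$ is injective, we have $\cc_X = \sigma[Y]$. Terms of \eqref{cycle} with the same image $\pi(D)$ have the same sign, so they cannot cancel. Hence every component of the exceptional divisor of $\Bl_X M$ dominates $Y$.

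Let $M'$ be the normalization of $\Bl_X M$, and write $I\OO_{M'} = \OO_{M'}(-E)$. Normalization is finite, so each component of $E$ maps onto a component of the exceptional divisor, and thus dominates $Y$. It follows that $P\OO_{M'}$ and $I\OO_{M'}$ agree at the generic point of each component of $E$. So every $g \in P$ vanishes along $E$ with at least the multiplicities of $E$. As $M'$ is normal, this gives $P\OO_{M'} = I\OO_{M'}$. Therefore $P$ is integral over $I$, and $P^{k+1} = IP^k$ for some $k$, see \cite[Section 9.6.A]{Laz}.

Now localize at $p$, and let $\m$ be the maximal ideal. Since $Y$ is smooth, $P$ is generated by a regular sequence. Hence $\bigoplus_j P^j/\m P^j$ is the polynomial ring on the vector space $P/\m P$. The image of $I$ in $P/\m P$ is a space of linear forms, and the ideal it generates contains all forms of degree $k+1$. This is only possible if the image is all of $P/\m P$. By Nakayama's lemma $I=P$ at $p$.
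\end{proof}

\section{Cones}

Let $V \subsetneq \p^{N-1}$ be a nonempty smooth closed subscheme of pure dimension $d-1$. Let $Z \subset \A^N$ be the cone over $V$, and let $P$ be its homogeneous ideal. We write $P_j$ for the part of $P$ of degree $j$, and $\m$ for the ideal of the origin. Choose $\delta$ such that $P$ is generated in degrees $<\delta$, and let $X_\delta$ be the scheme defined by $P_\delta$.

The scheme $X_\delta$ agrees with $Z$ away from the origin. It is not reduced, because the nonzero elements of $P$ of lowest degree are not in its ideal.

\begin{proposition} \label{truncation}
We have $\cc_{X_\delta} = (-1)^d[Z] + \delta [0]$. In particular, $\nu_{X_\delta}$ is a constant sign if and only if
\begin{equation} \label{delta}
\delta = (-1)^d \bigl(1 - \Eu_Z(0)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $J$ be the ideal generated by $P_{\delta-1}$. By the choice of $\delta$ it agrees with $P$ in all degrees $\geq \delta-1$, and the ideal of $X_\delta$ is $\m J$. We can therefore blow up $X_\delta$ by first blowing up $\m$ and then the pullback of $J$.

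The first blowup is the total space $\rho \colon L \to \p^{N-1}$ of $\OO(-1)$. If $L_0$ is the zero section, then
\[ \m J \OO_L = \OO_L(-\delta L_0) \cdot \rho^* \mathcal{I}_V . \]
Since $\rho$ is flat, the second blowup is the pullback of $L$ to the smooth variety $\Bl_V \p^{N-1}$. So the exceptional divisor of $\Bl_{X_\delta}\A^N$ has two parts. One is the zero section, which has multiplicity $\delta$ and maps to the origin. The other is the pullback of the exceptional divisor of $\Bl_V \p^{N-1}$. It is reduced and has exactly one component over each component of $Z$. The formula for $\cc_{X_\delta}$ follows from Remark \ref{blowup}.

Thus $\nu_{X_\delta}$ is $(-1)^d$ away from the origin, and it is $(-1)^d\Eu_Z(0)+\delta$ at the origin.
\end{proof}

\begin{remark}
For a line in $\A^2$ and $\delta=2$ we get the value $1$ at the origin, which agrees with \cite[Ex.~2.4]{Ric}.
\end{remark}

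\begin{example} \label{lines}
Let $P=(x^2-y^2,\,x^2-z^2)$. Then $Z$ is a union of four lines in $\A^3$, so $\Eu_Z(0)=4$ and \eqref{delta} gives $\delta=3$. The curve defined by
\[ (x,y,z)\cdot(x^2-y^2,\,x^2-z^2) \]
has an embedded point, and its Behrend function is $-1$ everywhere. So in Theorem \ref{smooth} one cannot conclude that $X$ is reduced if $X_\red$ is only assumed to be a complete intersection.
\end{example}

\begin{example}
Let $Z$ be the cone over the rational normal curve of degree $k$. It is a normal toric surface whose ideal is generated by quadrics. The toric formula for the local Euler obstruction (\cite{MT}, \cite[Section 5]{Nod}) gives $\Eu_Z(0)=2-k$. Hence for $k \geq 4$ the non-reduced scheme $X_{k-1}$ has Behrend function $1$ everywhere.
\end{example}

The same happens for any smooth projective variety, once the embedding is sufficiently ample.

\begin{corollary}
Let $V$ be a smooth projective variety of dimension $e \geq 1$, and let $A$ be an ample divisor on $V$. For all sufficiently large $k$, the cone over the embedding of $V$ by $|kA|$ is the support of a non-reduced scheme whose Behrend function is a constant sign.
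\end{corollary}

\begin{proof}
For large $k$ the ideal $P$ is nonzero and generated by quadrics \cite{Mum}. At an isolated singularity, the local Euler obstruction is the Euler characteristic of the complex link \cite{BLS}. For the cone $Z$ this means that $\Eu_Z(0) = \chi(V)-\chi(H)$, where $H \in |kA|$ is general. By adjunction
\[ \chi(H) = \int_V c(T_V)\, \frac{kA}{1+kA} = (-1)^{e-1}k^eA^e + O(k^{e-1}). \]
Since $d=e+1$, the right hand side of \eqref{delta} is $k^eA^e+O(k^{e-1})$. For large $k$ it is at least $3$, so we may take it as $\delta$.
\end{proof}

\section{Critical loci}

The moduli spaces of Donaldson--Thomas theory are locally critical loci, so this is the case of the question that matters there. Here we cannot prescribe the embedded structure. Instead we look for polynomials whose Milnor fibres all have Euler characteristic $0$.

The following lemma is a direct consequence of A'Campo's theorem. The use of an action of weight one to trivialize the Milnor fibration is well known, compare \cite{BBS} and \cite{Jiang}.

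\begin{lemma} \label{linear}
Let $f = \sum_i u_i g_i(v)$ be a nonzero polynomial on $\A^N$, where the coordinates are divided into two groups $u$ and $v$. Let $p$ be a point of $X=\Crit(f)$ at which $u=0$. Then
\[ \nu_X(p) = (-1)^N = (-1)^{\dim T_pX}. \]
\end{lemma}

\begin{proof}
We have $f(p)=0$. For $|\lambda|=1$ the map $h_\lambda(u,v) = (\lambda u,v)$ preserves every ball centered at $p$, and $f \circ h_\lambda = \lambda f$. Hence $(q,\lambda) \mapsto h_\lambda(q)$ identifies the Milnor fibration with the product $F_p \times S^1$. The monodromy is then the identity, and its Lefschetz number is $\chi(F_p)$. By Theorem \ref{acampo} we get $\chi(F_p)=0$, and Proposition \ref{milnor} gives the first equality.

The tangent space $T_pX$ is the kernel of the Hessian matrix of $f$ at $p$. Since $f$ is linear in $u$ and $u=0$ at $p$, this matrix has the form
\[ \begin{bmatrix} 0 & G \\ G^t & 0 \end{bmatrix}. \]
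Its rank is even, which gives the second equality.
\end{proof}

We will arrange for the lemma to apply at every critical point, with a group of coordinates $u$ that depends on the point. This is a condition on the underlying set of $X$ only, so it leaves room for nilpotents.

\begin{proposition} \label{multilinear}
Let $m\geq 2$, and let $f$ be a nonzero multilinear form on $\C^{n_1} \times \dots \times \C^{n_m}$. Assume that $f$ defines a smooth hypersurface in $\p^{n_1-1} \times \dots \times \p^{n_m-1}$. Then the Behrend function of $X=\Crit(f)$ is constantly $(-1)^{n_1+\dots+n_m}$. If moreover
\begin{equation} \label{format}
n_1 \cdots n_m > n_1^2+\dots+n_m^2-m+1,
\end{equation}
then $X$ is not reduced.
\end{proposition}

\begin{proof}
Let $(x_1,\dots,x_m)$ be a critical point. By Euler's formula $f$ vanishes there. If all the vectors $x_i$ were nonzero, we would get a singular point of the hypersurface. So some $x_i$ is zero, and Lemma \ref{linear} applies with $u=x_i$.

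It also follows that every multilinear form vanishes on the set $X$. These forms make up a vector space of dimension $n_1\cdots n_m$. The part of multidegree $(1,\dots,1)$ of the ideal of $X$ is spanned by the $\sum n_i^2$ forms $x_{ij}\,\partial f/\partial x_{ik}$. For each $i$ we have $\sum_j x_{ij}\,\partial f/\partial x_{ij}=f$, which gives $m-1$ independent relations among them. So if \eqref{format} holds, some multilinear form is a nonzero nilpotent function on $X$.
\end{proof}

\begin{example}
By Bertini's theorem a general multilinear form defines a smooth hypersurface. The inequality \eqref{format} holds for the format $n \times n \times n$ when $n \geq 3$, and for $2 \times \dots \times 2$ with at least four factors. In these formats the general form has a non-reduced critical locus whose Behrend function is a constant sign.
\end{example}

There is also a smaller example. It rests on the classical fact that the coefficients of a product of two generic polynomials do not generate a radical ideal.

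\begin{theorem} \label{seven}
The critical locus $X \subset \A^7$ of
\[ f = z_0x_0y_0 + z_1(x_0y_1+x_1y_0) + z_2x_1y_1 \]
has dimension $3$, is not reduced, and has Behrend function $-1$ everywhere. Hence in every dimension $\geq 3$ there is a non-reduced critical locus whose Behrend function is a constant sign.
\end{theorem}

\begin{proof}
The derivatives of $f$ with respect to $z_0,z_1,z_2$ are the coefficients of the product $(x_0+x_1t)(y_0+y_1t)$. So $x=0$ or $y=0$ at each critical point. As $f$ is linear in $x$ and in $y$, Lemma \ref{linear} gives $\nu_X=-1$.

All points with $x=y=0$ are critical, and they form an $\A^3$. If $x=0$ and $y \neq 0$, the remaining equations are
\[ z_0y_0+z_1y_1 = z_1y_0+z_2y_1=0. \]
These are two independent linear conditions on $z$, so this locus has dimension $3$. The same holds with $x$ and $y$ exchanged. Thus $\dim X=3$.

The ideal of $X$ is homogeneous in each of $x,y,z$. Its part of multidegree $(1,1,0)$ is spanned by $x_0y_0$, $x_0y_1+x_1y_0$ and $x_1y_1$. So the ideal does not contain $x_0y_1$, but it does contain
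\[ (x_0y_1)^2 = x_0y_1(x_0y_1+x_1y_0) - (x_0y_0)(x_1y_1). \]
For the last statement, regard $f$ as a polynomial on $\A^{7+r}$. Its critical locus is then $X \times \A^r$.
\end{proof}

\section{Critical loci with normal support}

The critical locus in Theorem \ref{seven} is reducible, and by Theorem \ref{smooth} its nilpotents are supported at singular points of $X_\red$. One could therefore still hope for reducedness when $X_\red$ is irreducible and has mild singularities. To rule this out we replace the product of two polynomials by their Wronskian. The Wronskian is a standard example of an alternating map that vanishes only on dependent pairs. It appears in this role in the theory of Koszul modules \cite{AFPRW}.

Fix an odd integer $n \geq 5$. Let $U$ be the space of polynomials in $t$ of degree $\leq n-1$, and let $W$ be the space of those of degree $\leq 2n-4$. Thus $\dim U=n$ and $\dim W=2n-3$. For $x,y \in U$ put
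\[ w(x,y) = xy'-x'y. \]
The terms of degree $2n-3$ cancel, so $w(x,y) \in W$. For $x \neq 0$ we have $w(x,y)=x^2(y/x)'$. Hence
\begin{equation} \label{dependent}
w(x,y)=0 \iff x \text{ and } y \text{ are linearly dependent.}
\end{equation}
Define a cubic form on $U \oplus U \oplus W^* \simeq \A^{4n-3}$ by
\[ f_n(x,y,z) = z\bigl(w(x,y)\bigr), \]
and let $X=\Crit(f_n)$. The equations of $X$ are
\begin{equation} \label{equations}
w(x,y)=0, \qquad z\bigl(w(x,u)\bigr)=z\bigl(w(y,u)\bigr)=0 \ \text{ for all } u \in U.
\end{equation}
We identify $U\oplus U$ with $U \otimes \C^2$. The group $\SL_2$ acts on the second factor, and it preserves $w$ and $f_n$.

\begin{theorem} \label{main}
For odd $n \geq 5$ the scheme $X=\Crit(f_n)$ has the following properties.
\begin{enumerate}
\item At every point $p \in X$ we have $\nu_X(p) = (-1)^{\dim T_pX} = -1$.
\item The nilradical $\mathcal{N}$ of $\OO(X)$ satisfies $\mathcal{N}^{n-3} \neq 0$.
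\item $X_\red$ is an irreducible normal variety of dimension $2n-1$ with rational singularities.
\end{enumerate}
\end{theorem}

For (3) we use Kempf's method of collapsing a vector bundle, see \cite[Ch.~5]{Wey}. We first prove the vanishing that it requires. Let $\p = \p^{n-1}$ be the space of lines in $U$, and put $\mathcal{G} = T_\p(-2)$.

\begin{lemma} \label{bott}
For $0 \leq i \leq n-1$, $j \geq 0$ and $r \geq \max(i,1)$ we have
\[ H^r\bigl(\p, (\textstyle\bigwedge^i\mathcal{G})(j)\bigr)=0. \]
\end{lemma}

\begin{proof}
We have $(\bigwedge^i\mathcal{G})(j) \simeq \Omega_\p^a(b)$, where $a=n-1-i$ and $b=n-2i+j$. By Bott's formula \cite[Ch.~I, Section 1.1]{OSS}, for $r \geq 1$ the group $H^r(\Omega^a_\p(b))$ vanishes except in two cases: $r=a$ and $b=0$, or $r=n-1$ and $b<a-(n-1)$. If $r=a$, then $n-1-i \geq i$, so $b \geq 1$. This excludes the first case. The second is excluded because $b-a+(n-1) = n-i+j>0$.
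\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By \eqref{dependent} and \eqref{equations}, $x$ and $y$ are dependent at every point of $X$. After acting by $\SL_2$ we may assume that $x=0$. Since $f_n$ is linear in $x$ and $4n-3$ is odd, the statement follows from Lemma \ref{linear}.

(2) Let $S$ be the coordinate ring of $U \oplus U$. Let $J \subset S$ be the ideal generated by the coefficients $w_1,\dots,w_{2n-3}$ of $w(x,y)$. Setting $z=0$ in \eqref{equations} shows that $S/J$ is a quotient of $\OO(X)$. The minors $x_iy_j-x_jy_i$ vanish at every point of $X$, so they lie in $\mathcal{N}$. It is therefore enough to find a product of $n-3$ minors which is not in $J$.

The ring $R=S^{\SL_2}$ is generated by the minors, and we give them degree $1$. It is the homogeneous coordinate ring of $\Gr(2,n)$. It is Cohen--Macaulay of dimension $2n-3$ \cite{Hoc}, and its canonical module is $R(-n)$. The $w_i$ are linear forms in $R$, and by \eqref{dependent} they have no common zero on $\Gr(2,n)$. So they form a system of parameters, and hence a regular sequence. It follows that the top nonzero degree of $R/(w_1,\dots,w_{2n-3})$ is
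\[ (2n-3)-n = n-3. \]
Applying the Reynolds operator of $\SL_2$ gives $J \cap R = (w_1,\dots,w_{2n-3})R$. Thus some product of $n-3$ minors is not in $J$.

(3) The fibre of $\mathcal{G}$ at a line $\ell \subset U$ is $\ell \otimes (U/\ell)$. By \eqref{dependent} the Wronskian embeds this fibre in $W$. We get an exact sequence of vector bundles
\begin{equation} \label{sequence}
0 \to \mathcal{G} \to W \otimes \OO_\p \to \mathcal{K}^* \to 0,
\end{equation}
where $\mathcal{K}$ has rank $n-2$ and fibre $\{ z \in W^* \mid z(w(\ell,U))=0 \}$ at $\ell$.

Let $E$ be the total space of the bundle $\OO(-1,-1) \oplus \mathcal{K}$ on $\p \times \p^1$. It is smooth and irreducible of dimension $n+1+(n-2)=2n-1$. It is a subbundle of the trivial bundle with fibre $(U\otimes \C^2) \oplus W^*$, so we have a proper map
\[ q \colon E \to \A^{4n-3}. \]
By \eqref{equations} its image is contained in $X$.

A point of $X$ with $(x,y) \neq 0$ has exactly one preimage, since a tensor of rank one determines its two factors up to scaling. A point $(0,0,z)$ is also in the image. Indeed, $z \circ w$ is an alternating form on a space of odd dimension, so its kernel contains a line $\ell$. Hence $X_\red = q(E)$ is irreducible, and $q \colon E \to X_\red$ is a resolution of singularities.

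It remains to compute the cohomology of $\OO_E$. By the K\"unneth formula
\[ H^r(E,\OO_E) = \bigoplus_{j \geq 0} H^r\bigl(\p,(\Sym\mathcal{K}^*)(j)\bigr) \otimes H^0\bigl(\p^1,\OO(j)\bigr). \]
The Koszul complex of \eqref{sequence} is a resolution of $(\Sym \mathcal{K}^*)(j)$. Its $i$-th term is $(\bigwedge^i\mathcal{G})(j) \otimes \Sym W$, for $0 \leq i \leq n-1$. By Lemma \ref{bott} the $i$-th term has no cohomology in degrees $>i$. Hence $(\Sym\mathcal{K}^*)(j)$ has no higher cohomology. For $i \geq 1$ the $i$-th term has no cohomology in degree $i$ either, and so
\[ H^0\bigl(\p,\OO(j)\bigr) \otimes \Sym W \to H^0\bigl(\p,(\Sym\mathcal{K}^*)(j)\bigr) \]
is surjective. The map $\Sym^j(U \otimes \C^2)^* \to H^0(\p \times \p^1,\OO(j,j))$ is surjective as well.

Thus every regular function on $E$ comes from $\A^{4n-3}$, which means that $\OO(X_\red) = H^0(E,\OO_E)$. This ring is normal because $E$ is smooth. Finally $X_\red$ is affine and $H^r(E,\OO_E)=0$ for $r>0$, so the singularities of $X_\red$ are rational.
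\end{proof}

\begin{example}
For $n=5$ we get the cubic in $17$ variables
\[ f_5 = \sum_{0 \leq i<j \leq 4} (j-i)\, z_{i+j-1}\,(x_iy_j-x_jy_i). \]
All ten minors $x_iy_j-x_jy_i$ are nilpotent on its critical locus, while the ideal contains only a $7$-dimensional space of their linear combinations. For instance $x_0y_3-x_3y_0$ is a nonzero nilpotent. The support is a normal variety of dimension $9$.
\end{example}

By Theorem \ref{ricolfi}, a scheme of dimension $0$ whose Behrend function is a constant sign is reduced. So among all schemes Example \ref{lines} has the smallest possible dimension. For critical loci our examples start in dimension $3$, and we do not know whether this is the minimum.

\begin{question}
Let $X$ be a critical locus of dimension $1$ or $2$ whose Behrend function is a constant sign. Is $X$ reduced?
\end{question}

\end{document}
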